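# An elementary computation of the essential dimension of the spin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the essential dimension and essential 2-dimension of $\mathrm{Spin}_n$, for $n\ge15$ and over any field, using only textbook results. The lower bound comes from a congruence for integer polynomials, applied to a Hilbert series. The upper bound comes from a short, computer-free proof of generic freeness. No step distinguishes between characteristics.

## 1. Introduction

Let $G$ be an algebraic group over a field $k$. Its essential dimension $\operatorname{ed}(G)$ is the least $d$ such that every $G$-torsor over a field $K\supset k$ descends to a subfield of transcendence degree at most $d$ over $k$. If one may first replace $K$ by an extension of odd degree, one obtains $\operatorname{ed}_2(G)$. The definitions give
$$\operatorname{ed}_2(G_{\bar k})\le \operatorname{ed}_2(G)\le\operatorname{ed}(G).$$

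**Theorem.** *Let $k$ be any field, let $n\ge15$, and let $2^m$ be the largest power of $2$ dividing $n$. For the split spin group over $k$,*
$$\operatorname{ed}_2(\mathrm{Spin}_n)=\operatorname{ed}(\mathrm{Spin}_n)=
\begin{cases}
2^{(n-1)/2}-\binom n2 & n\text{ odd},\\
2^{(n-2)/2}-\binom n2 & n\equiv2\pmod 4,\\
2^{(n-2)/2}+2^m-\binom n2 & n\equiv0\pmod 4.
\end{cases}$$

This is the main theorem of Totaro [T, Theorem 2.1]. The exponent $n-1$ printed there for odd $n$ is a misprint for $(n-1)/2$, as his proof shows.

### Previous proofs

In characteristic 0 the theorem is due to Brosnan–Reichstein–Vistoli [BRV], Merkurjev [M2] and Chernousov–Merkurjev [CM]. Garibaldi and Guralnick [GG] extended it to odd characteristic, and Totaro to characteristic 2. The resulting proof uses finite Heisenberg subgroup schemes and four substantial inputs:

1. the Karpenko–Merkurjev incompressibility theorem for products of Severi–Brauer varieties [KM], which uses Quillen's computation of their $K$-theory;
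2. Merkurjev's theorem on maximal indexes of Tits algebras [M1];
3. the computation of the essential dimension of gerbes, and fibre-dimension inequalities for stacks [BRV, KM, CM];
4. generic freeness of spin representations [GG]. For $15\le n\le20$ its proof uses classifications of conjugacy classes, triality, $E_8$ and, in characteristic 2, computer calculations.

I know of no later proof that avoids these inputs. The uniform treatment of Baek and Kim [BK] quotes results of the same kinds. The recent preprint [E], of which I have seen only excerpts, quotes [GG] for the large half-spin groups.

### What is new

The proof below assumes none of (1)–(4) and uses no Heisenberg subgroups.

* Section 2 replaces (1)–(3) in the lower bound by a calculation in ordinary projective space over $\bar k$ and a valuation argument. The key step is Lemma 1.
* Section 3 proves (4) by hand, in all characteristics at once. The only normal forms needed are those of a nilpotent matrix and of an alternating form. A reader who prefers to quote [GG], as Totaro does, can skip this section.
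* Section 4 finishes the proof. For $4\mid n$, a single idempotent replaces the gerbes in the upper bound.

Several ideas are borrowed. The inequality in Proposition 3 is known [BRV, KM, M2], and the idea of examining the lowest term of a $K$-theory class comes from [KM]. The valuation step is modelled on [BRV] and on the homogenization of covariants, which Lötscher [L] used to avoid stacks for finite groups. The divisibilities in Section 4 appear in [M1], and the idempotent makes an argument of [CM] explicit. Counting fixed spaces is the method of [AP] and [GG]. The orthogonal weights in Proposition 5 occur in Premet's appendix to [GG].

### Standard facts

An action is *generically free* if the scheme-theoretic stabilizers are trivial on a dense open set. This can be checked over $\bar k$, where a stabilizer is trivial exactly when its group of points and its Lie algebra are trivial.

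We use the basic theory of algebraic groups, spinors, valuations and central simple algebras, together with the following two facts.

**(A) Torsors** [BF, §4]. If a smooth affine group $G$ acts generically freely on a variety $X$, then some dense $G$-stable open $X^\circ\subset X$ is a $G$-torsor over a variety $X^\circ/G$. If, in addition, there is a dominant equivariant rational map from a representation to $X$, then
$$\operatorname{ed}(G)\le\dim X-\dim G.$$
(The twist of a representation by a torsor over an infinite field is a vector space, so its rational points are dense. Hence the torsor maps equivariantly to $X^\circ$, and is pulled back from a point of $X^\circ/G$.)

**(B) Multidegrees** [MS, §8.5]. Let $\Gamma\subset\prod_i\mathbb P^{d_i-1}$ be an integral closed subvariety of codimension $D$. Its multigraded Hilbert series, multiplied by $\prod_i(1-u_i)^{d_i}$, is an integer polynomial $\mathcal K(u)$. After the substitution $u_i=1-x_i$, this polynomial has no terms of degree less than $D$. Its part of degree $D$ represents $[\Gamma]$ in the Chow ring $\mathbb Z[x]/(x_i^{d_i})$. (Degeneration to a monomial ideal reduces these statements to coordinate subspaces, for which they are immediate.)

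## 2. A lower bound

**Lemma 1.** *Let $f(t)=(1-t)^ah(t)$, where $h\in\mathbb Z[t]$ and $h(1)$ is odd. Let $q$ be a power of $2$ dividing the coefficient of every odd power of $t$ in $f$. Then $q\mid a$.*

*Proof.* Assume $a>0$, and work in the ring $(\mathbb Z/2q)[t]/(t-1)^a$. There $f(-t)=f(t)=0$. Also $h(-t)$ is a unit, because $2$ and $t-1$ are nilpotent. Hence $(t+1)^a=0$.

Thus $(t-1)^a$ divides $(t+1)^a$ in $(\mathbb Z/2q)[t]$. Both are monic of degree $a$, so they are equal. Comparing the coefficients of $t^{a-1}$ gives $2q\mid 2a$. ∎

For the rest of this section, $k$ is algebraically closed, $G$ is connected and semisimple, and $C\cong\mu_2^s$ is a central subgroup scheme. Only $s=1,2$ will be needed.

Let $\chi_1,\dots,\chi_s$ be a basis of the character group of $C$. Let $V_i$ be a representation of $G$, of dimension $d_i>0$, on which $C$ acts by $\chi_i$. Suppose that $q_1,\dots,q_s$ are powers of $2$ with the following property.

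> $(*)$ If $C$ acts on a representation of $G$ by $\sum_j a_j\chi_j$, and $a_i$ is odd, then $q_i$ divides the dimension of that representation.

In particular $q_i\mid d_i$. Put $P=\prod_i\mathbb P(V_i)$ and $D=\dim P$.

**Proposition 2.** *Let $\Gamma\subset P\times P$ be a $G$-stable integral closed subvariety whose first projection is dominant and generically finite of odd degree. Then $\dim\operatorname{pr}_2(\Gamma)\ge\sum_i(q_i-1)$.*

*Proof.* Let $\bigoplus_{a,b\in\mathbb N^s}R_{a,b}$ be the multihomogeneous coordinate ring of $\Gamma$, and put
$$\mathcal K(u,w)=\Big(\sum_{a,b}\dim R_{a,b}\,u^aw^b\Big)\prod_i(1-u_i)^{d_i}(1-w_i)^{d_i}.$$
By (B), $\mathcal K(1-x,1-y)$ begins with a form $\Phi(x,y)$ of degree $D$ that represents $[\Gamma]$. Here $x_i$ and $y_i$ are the hyperplane classes on the first and second copies of $P$.

Each $R_{a,b}$ is a representation of $G$, and $\binom{d_i}{j}=\dim\Lambda^jV_i$. So the coefficient of $u^aw^b$ in $\mathcal K$ is an alternating sum of dimensions of representations on which $C$ acts by $\sum_i(a_i+b_i)\chi_i$. Substitute
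$$u_i=t_i,\qquad w_i=t_i(1-z_i),$$
and call the result $F(t,z)$. By $(*)$, every monomial of $F$ with odd exponent in $t_i$ has coefficient divisible by $q_i$. In the variables $x_i=1-t_i$ and $z_i$ we have
$$F=\Phi(x,x+z)+(\text{terms of degree}>D).$$

Suppose $x^az^b$ has odd coefficient in $\Phi(x,x+z)$, and fix $i$. The coefficient of $z^b\prod_{j\ne i}x_j^{a_j}$ in $F$ is a polynomial $(1-t_i)^{a_i}h(t_i)$ with $h(1)$ odd. Its coefficients of odd degree are divisible by $q_i$, so Lemma 1 gives $q_i\mid a_i$. Therefore
$$\Phi(x,x+z)\equiv\Phi(0,z)\pmod{2,\ x_1^{q_1},\dots,x_s^{q_s}}.$$

The only monomial of degree $D$ in the $y_i$ that survives in the Chow ring is $\prod_i y_i^{d_i-1}$. Its coefficient in $\Phi$ is the degree of the first projection, which is odd. Let $I$ be the ideal generated by $2$ and all $x_i^{q_i}$ and $y_i^{d_i}$. Since $q_i\mid d_i$, it contains $(y_i-x_i)^{d_i}$. Thus, modulo $I$,
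$$\Phi(x,y)\equiv\Phi(0,y-x)\equiv\prod_i(y_i-x_i)^{d_i-1}\equiv\prod_i(x_i+y_i)^{q_i-1}y_i^{d_i-q_i}.$$
So $\prod_i x_i^{q_i-1}y_i^{d_i-q_i}$ has odd coefficient in $[\Gamma]$. Hence $[\Gamma]\cdot\prod_i y_i^{q_i-1}\ne0$. This shows that $\operatorname{pr}_2(\Gamma)$ meets an intersection of $\sum_i(q_i-1)$ general hyperplanes, which proves the claim. ∎

**Proposition 3.** *If $V=\bigoplus_iV_i$ is generically free, then $\operatorname{ed}_2(G)\ge\sum_iq_i-\dim G$.*

*Proof.* Let $E$ be the generic fibre of $V^\circ\to V^\circ/G$, a torsor over $K=k(V^\circ/G)$. Suppose that $K'/K$ has odd degree and that $E_{K'}$ descends to a torsor $E_0$ over a subfield $K_0\supset k$. Torsors under $G$ are geometrically integral, so we have function fields
$$\Omega_0=K_0(E_0)\ \subset\ \Omega=K'(E)=k(V)\otimes_KK'.$$
Since $\operatorname{trdeg}_k\Omega_0=\operatorname{trdeg}_kK_0+\dim G$, it suffices to find $\sum_iq_i$ algebraically independent elements of $\Omega_0$.

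Choose a nonzero linear form $t_i$ on each $V_i$, so that $k(V)=k(P)(t_1,\dots,t_s)$. Put
$$M=k(P)(t_1^2,\dots,t_s^2),\qquad M'=M\otimes_KK'.$$
These are the fields of scheme-theoretic $C$-invariants in $k(V)$ and $\Omega$. The degree $[M':M]$ is odd, and the $\chi_i$-weight space of $\Omega$ is $t_iM'$.

A nonzero vector in the twist of $V_i$ by $E_0$ is a nonzero equivariant map $f_i:E_0\to V_i$. Choose one for each $i$. Its coordinates $f_{ij}$ lie in $\Omega_0\cap t_iM'$. We obtain an equivariant map
$$f=([f_1],\dots,[f_s]):\operatorname{Spec}M'\to P.$$

*A valuation.* Let $\nu:M^\times\to\mathbb Z^s$ be the composite of the $t_1^2$-adic, …, $t_s^2$-adic valuations. Its residue field is $k(P)$. It is $G(k)$-invariant, because $g(t_i)/t_i\in k(P)^\times$.

Extend $\nu$ to $M'$ with odd ramification index and odd residue degree. To do so, apply to each of the $s$ discrete valuations in turn the formula $\sum ef=\text{degree}$, which provides an extension with $ef$ odd. The formula holds because normalization is finite for algebras of finite type over a field [S, Chapter I, §4].

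The group $G(k)$ permutes the finitely many extensions of $\nu$. It is generated by tori, whose groups of points are divisible, so it has no proper subgroup of finite index. It therefore preserves our valuation ring $\mathcal O\subset M'$ and acts on its residue field $\kappa$.

*Specialization.* For each $i$, choose a nonzero coordinate $c_i$ of $f_i$ such that all $f_{ij}/c_i$ lie in $\mathcal O$. These ratios extend $f$ to $\operatorname{Spec}\mathcal O$, so their residues define an equivariant map $\operatorname{Spec}\kappa\to P$.

Use this map as the second component of a map $\operatorname{Spec}\kappa\to P\times P$, whose first component is given by $k(P)\subset\kappa$. The closure $\Gamma$ of the image is $G$-stable. Its first projection has odd degree, since $k(P)\subset k(\Gamma)\subset\kappa$. By Proposition 2, some $\sum_i(q_i-1)$ of the ratios $f_{ij}/c_i$ have algebraically independent residues. Every nonzero polynomial over $k$ in these ratios has valuation $0$.

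Finally, let $\Delta$ be the value group of $M'$. Since $c_i\in t_iM'$, we have $\nu(c_i^2)\equiv\nu(t_i^2)\pmod{2\Delta}$. As $[\Delta:\mathbb Z^s]$ is odd, these $s$ values form a basis of $\Delta/2\Delta$, so they are linearly independent over $\mathbb Z$. Distinct monomials in the $c_i^2$ therefore have distinct valuations. It follows that the chosen ratios, together with $c_1^2,\dots,c_s^2$, are $\sum_iq_i$ algebraically independent elements of $\Omega_0$. ∎

## 3. Generic freeness

In this section $k$ is algebraically closed and $G=\mathrm{Spin}_{2r}$, with $r\ge8$. We recall the usual model [C].

Let $(W,Q)$ be the quadratic space with hyperbolic basis $e_1,\dots,e_r,f_1,\dots,f_r$, and put $L=\langle e_1,\dots,e_r\rangle$. The Clifford algebra contains $G$ and its Lie algebra $\mathfrak g$. It acts on $\Lambda L$, the $e_i$ by exterior multiplication and the $f_i$ by contraction. The half-spin representation is
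$$V=\Lambda^{\mathrm{even}}L,\qquad N=\dim V=2^{r-1}.$$

For the diagonal torus $T$, the roots are $\pm\epsilon_i\pm\epsilon_j$. The weights of $V$ are the vectors $(\pm\frac12,\dots,\pm\frac12)$ with an even number of plus signs, each with multiplicity one. A root vector $X_\alpha$ sends the weight vector $v_\lambda$ to $\pm v_{\lambda+\alpha}$ if $(\alpha,\lambda)=-1$, and to $0$ otherwise. The elements $1+te_ie_j$ and $1+te_if_j$, for $i<j$, generate a maximal unipotent subgroup $U$.

Let $H$ be the image of $G$ in $\mathrm{GL}(V)$. For odd $r$ we have $H=G$. For even $r$ the kernel of $G\to H$ is a copy of $\mu_2$ that acts faithfully on $W$ by scalars.

**Proposition 4.** *For $r\ge9$, the group $H$ acts generically freely on $V$.*

*Proof.* Let $x$ be a nonidentity element of $H(k)$ or a nonzero element of $\operatorname{Lie}H$. Write $V^x$ for its fixed space or its kernel, respectively. We must show that the union of all $V^x$ is not dense.

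By Jordan decomposition, we need only consider semisimple, unipotent and nilpotent $x$. These are conjugate into the image of $T$ or of $U$ in $H$, or into the Lie algebra of that image [B, §§11, 14].

We sort the subspaces $V^x$ into finitely many families, each satisfying one row of this table.

| Row | Parameters, at most | $\operatorname{codim}V^x$, at least | At $r=9$ |
|---|---|---|---|
| (a) | $4r-3$ | $N/4$ | $33<64$ |
| (b) | $r(r-1)$ | $3N/8$ | $72<96$ |
| (c) | $\dim G-(r-1)^2/2$ | $N/2$ | $121<128$ |
| (d) | $\dim G=r(2r-1)$ | $5N/8$ | $153<160$ |

When $r$ increases by one, the codimension bound doubles and the parameter bound less than doubles. So each family sweeps out a set of dimension less than $N$, as required.

**Semisimple elements.** Conjugate $x$ into the diagonal torus of $H$ or its Lie algebra. Let $A$ be the group of characters $\lambda$ of this torus with $\lambda(x)=1$, respectively $d\lambda(x)=0$.

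Then $V^x$ is spanned by the $v_\lambda$ with $\lambda\in A$, so only finitely many subspaces occur. It is stable under $T$ and under the root subgroups for roots in $A$. The number of parameters for its conjugates is thus at most the number of roots outside $A$.

Write $i\sim j$ if $i=j$ or if one of $\epsilon_i\pm\epsilon_j$ lies in $A$. This is an equivalence relation on $\{1,\dots,r\}$.

* *At least three classes.* Choose three inequivalent indices, and group the weights according to their other coordinates. Each group has four weights, and any two differ by a root outside $A$. So $\dim V^x\le N/4$, and (d) holds.

* *Two classes, of sizes $a$ and $b$.* The same argument with two inequivalent indices gives $\dim V^x\le N/2$. At least $a(a-1)+b(b-1)$ roots lie in $A$. So at most $\dim G-a^2-b^2\le\dim G-r^2/2$ lie outside, and (c) holds.

* *One class.* After changing the signs of some $\epsilon_i$, all $\epsilon_i-\epsilon_j$ lie in $A$. So at most $r(r-1)$ roots lie outside $A$. If $\epsilon_1+\epsilon_2\in A$, then $x$ is a scalar and $V^x=0$. Otherwise, group the weights according to their last $r-5$ coordinates. Counting plus signs divides each group of 16 into consecutive layers of sizes $1,10,5$ or $5,10,1$. Weights in adjacent layers differ by $\pm(\epsilon_1+\epsilon_2)$ modulo $A$. So at most 10 of the 16 lie in $A$, and (b) holds.

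**Unipotent and nilpotent elements.** Since $U$ maps isomorphically to its image in $H$, we may regard $x$ as a unipotent element of $G$ or a nilpotent element of $\mathfrak g$. Let $y$ be the nilpotent operator $x-1$, respectively $x$, on $W$. Two elements with the same $y$ differ by a scalar in the Clifford algebra, so $y$ determines $x$. In particular $y\ne0$.

*Case 1: $Q\circ y=0$.* Choose a maximal totally singular subspace $L'\supset yW$. Then $y$ kills $(yW)^\perp\supset L'$. So $x$ lies in the unipotent radical $\Lambda^2L'$ of the stabilizer of $L'$, or in its Lie algebra. Such $x$ depend on at most $\binom r2+\binom r2=r(r-1)$ parameters.

In a suitable basis of $L'$, again written $e_i$, we have
$$x=\prod_{i\le j}(1+e_{2i-1}e_{2i}),\qquad\text{respectively}\qquad x=\sum_{i\le j}e_{2i-1}e_{2i}.$$
This element acts by exterior multiplication on $V$, which is the even or odd part of $\Lambda L'$.

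If $j=1$, then $\operatorname{codim}V^x=N/4$. Decomposable bivectors in $\Lambda^2W$ depend on $4r-3$ parameters, so (a) holds.

If $j\ge2$, scaling $e_5,e_6,\dots$ to zero specializes $x$ to the element with $j=2$, and specialization can only increase $\dim V^x$. For $j=2$, the space $V^x$ is the kernel of $\omega=e_1e_2+e_3e_4$. In the group case this follows from $x-1=(1+e_1e_2)\omega$. Multiplication by $\omega$ has rank $1+4+1=6$ on the 16-dimensional space $\Lambda\langle e_1,\dots,e_4\rangle$, and $V$ is a sum of copies of this space. So (b) holds.

*Case 2: $Q\circ y\ne0$.* Since $y$ is nilpotent, $Q\circ y$ is not a multiple of $Q$. Hence there is $w\in W$ with $Q(w)=0$ and $Q(yw)\neq0$.

Suppose $v\in V^x$ and $w\cdot v=0$. Applying $x$ gives $(yw)\cdot v=0$. Multiplying by $yw$ gives $Q(yw)v=0$, so $v=0$. Thus Clifford multiplication by $w$ is injective on $V^x$. It has rank $N/2$ on $V$, because $w$ is conjugate to $e_1$. Therefore
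$$\dim V^x\le N/2.$$

Now conjugate $x$ into $U$ or $\operatorname{Lie}U$, so that $y$ preserves $L$.

Suppose first that $y^2|_L$ has rank at most 1. Let $a$ and $b$ count the Jordan blocks of $y|_L$ of size at least 1 and at least 2. Then $a+b\ge r-1$, and the centralizer of $y|_L$ in $\mathrm{GL}(L)$ has dimension at least $a^2+b^2\ge(r-1)^2/2$. To specify a conjugate of such an $x$, we choose a maximal totally singular subspace, the restriction to that subspace, and a component in the unipotent radical. This takes at most
$$\binom r2+\Big(r^2-\frac{(r-1)^2}2\Big)+\binom r2=\dim G-\frac{(r-1)^2}2$$
parameters, so (c) holds.

Otherwise $L$ has a $y$-stable subspace $M$ isomorphic to $J_4$ or $J_3\oplus J_3$, where $J_d$ denotes a Jordan block of size $d$. Filter $V$ by exterior degree. On the quotients $\Lambda^dL$, the element $x$ acts through its action on $L$. These quotients are in turn filtered by the spaces $\Lambda^iM\otimes\Lambda^{d-i}(L/M)$. Triangularizing $x$ on the second factors gives a stable filtration of $V$ whose associated graded module is a sum of $2^{r-\dim M-1}$ copies of $\Lambda M$. So (d) holds provided that $\dim(\Lambda M)^x\le\frac38\dim\Lambda M$. We check this in both cases.

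* For $M=J_4$, we have $\Lambda M=2J_1\oplus2J_4\oplus\Lambda^2J_4$. Take a basis $m_1,\dots,m_4$ with $ym_i=m_{i+1}$ and $m_5=0$, and write $ij$ for $m_i\wedge m_j$. The operator $x-1$, respectively $x$, sends $12,13,14,24$ to vectors whose lexicographically first terms are $13,14,24,34$. So it has rank at least 4 on $\Lambda^2J_4$. Hence $\dim(\Lambda M)^x\le6$, out of 16.

* For $M=J_3\oplus J_3$, we have $\Lambda M=(2J_1\oplus2J_3)^{\otimes2}$. The space $(J_a\otimes J_b)^x$ consists of the module maps $J_a^*\to J_b$, so it has dimension $\min(a,b)$. Hence $\dim(\Lambda M)^x=4(1+1+1+3)=24$, out of 64. ∎

**Proposition 5.** *For $r\ge8$, the group $G$ acts generically freely on $V\oplus W$.*

*Proof.* For $r\ge9$ this follows from Proposition 4, since the kernel of $G\to H$ acts freely on $W\setminus\{0\}$.

Let $r=8$, and let $\gamma_1,\dots,\gamma_8$ be the rows of the matrix
$$\frac12\begin{pmatrix}1&1\\1&-1\end{pmatrix}^{\otimes3}.$$
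The $\pm\gamma_i$ are weights of $V$, and $(\gamma_i,\gamma_j)=2\delta_{ij}$. For a root $\alpha$, the numbers $(\alpha,\gamma_i)$ lie in $\{0,\pm1\}$ and are not all zero.

Grade $\mathfrak g$ and $V$ by $(\mathbb Z/2)^8$, giving the weight $\lambda$ the degree $\big((\lambda,\gamma_i)\bmod2\big)_i$. Then $\mathfrak g_0=\operatorname{Lie}T$. Consider
$$v=\sum_ia_i(v_{\gamma_i}+v_{-\gamma_i})\in V_0.$$
For each degree $\tau\ne0$, the map $\mathfrak g_\tau\to V_\tau$, $X\mapsto Xv$, is injective for general $a_1,\dots,a_8$. To see this, choose $i$ with $\tau_i=1$, and specialize to $a_i=1$ and $a_j=0$ for $j\neq i$. The map becomes
$$X_\alpha\longmapsto\pm v_{\alpha-(\alpha,\gamma_i)\gamma_i},$$
which is injective because reflection in $\gamma_i$ is injective.

Fix general nonzero $a_i$. We have shown that
$$\{X\in\mathfrak g: Xv\in V_0\}=\operatorname{Lie}T. \tag{1}$$
The closed subscheme $\{g\in G:gv\in V_0\}$ contains $T$, and by (1) it has the same tangent space at the identity. So it coincides with $T$ near the identity. The identity component of the stabilizer $G_v$ therefore lies in $T$. Since the $\gamma_i$ are linearly independent, $G_v$ is finite.

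By semicontinuity, $G_{v'}$ is finite for general $v'\in V$. The finite group $G_{v'}(k)$ acts faithfully on $W$, since only scalars of the Clifford algebra act trivially on $W$. So it acts freely on a dense open subset of $W$. Thus a general point of $V\oplus W$ has trivial stabilizer in $G(k)$.

Finally, suppose $X\in\mathfrak g$ kills $(v,e_1+\dots+e_8)$. By (1), $X\in\operatorname{Lie}T$, so $X$ kills all of $W$. Hence $X$ is a scalar, and $Xv=0$ forces $X=0$. The vanishing of the Lie algebra stabilizer is an open condition, so it holds at a general point. ∎

**Corollary 6.** *For odd $n\ge15$, the spin representation of $\mathrm{Spin}_n$ is generically free.*

*Proof.* Write $n=2r-1$. A general $w\in W$ is fixed by a copy of $\mathrm{Spin}_{2r-1}$, for which $V$ is the spin representation. By Proposition 5, the stabilizer of $(v,w)$ is trivial for general $v$. ∎

## 4. Proof of the theorem

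Let $G=\mathrm{Spin}_n$, so $\dim G=\binom n2$. Let $V$ be the spin representation for odd $n$ and a half-spin representation for even $n$. Put $N=\dim V=2^{\lfloor(n-1)/2\rfloor}$. By Section 3, $V$ is generically free if $4\nmid n$, and $V\oplus W$ is generically free if $4\mid n$.

### The lower bound

We may assume that $k$ is algebraically closed. The Weyl group contains a group of sign changes of order $N$: all sign changes for odd $n$, and the even ones for even $n$. This group acts freely on weights with all coordinates in $\frac12+\mathbb Z$. Hence a representation having only such weights has dimension divisible by $N$.

If $4\nmid n$, take $C=\ker(G\to\mathrm{SO}_n)=\mu_2$, $V_1=V$ and $q_1=N$. We have just verified $(*)$, and Proposition 3 gives
$$\operatorname{ed}_2(G)\ge N-\dim G.$$

If $4\mid n$, take for $C$ the centre $\mu_2^2$, and put
$$(V_1,q_1)=(V,N),\qquad(V_2,q_2)=(W,2^m).$$
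Representations with central character $\chi_1$ or $\chi_1+\chi_2$ have half-integral weights. Their dimensions are divisible by $N$, and hence also by $2^m$.

The weights with central character $\chi_2$ are the integer vectors with an odd number of odd coordinates. Let $O$ be a Weyl orbit of such weights, each having $j$ odd coordinates. Count the pairs $(\lambda,\eta)$ with $\lambda\in O$, $\eta\in\{\pm\epsilon_i\}$, and $(\lambda,\eta)$ positive and odd. There are $j|O|$ such pairs. The Weyl group is transitive on the $n$ choices of $\eta$, so $n$ divides $j|O|$. Since $j$ is odd, $2^m$ divides $|O|$.

This verifies $(*)$, and Proposition 3 gives
$$\operatorname{ed}_2(G)\ge N+2^m-\dim G.$$

### The upper bound

Now $k$ is arbitrary. If $4\nmid n$, apply (A) to $V$. If $n=16$, apply (A) to $V\oplus W$, noting that $\dim W=2^m$.

Suppose that $4\mid n$ and $n\ge20$. By Proposition 4, a dense open $V^\circ\subset V$ is a torsor under $H=G/\mu_2$. This $\mu_2$ acts on $W$ by scalars, so $H$ acts on $\operatorname{End}(W)$. Twisting by the generic fibre of $V^\circ\to V^\circ/H$ gives a central simple algebra $\mathcal A$ of degree $n$. Its elements are the equivariant rational maps $V\dashrightarrow\operatorname{End}(W)$.

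Taking adjoints for the polar form of $Q$ gives $\mathcal A\cong\mathcal A^{\mathrm{op}}$. So the index of $\mathcal A$ is a power of 2. It divides $n$, and therefore divides $2^m$. By Wedderburn's theorem, $\mathcal A$ contains an idempotent $\pi$ whose general value $\pi(v)$ has rank $2^m$.

After shrinking $V^\circ$, the variety
$$X=\{(v,w):v\in V^\circ,\ w\in\pi(v)W\}$$
is a $G$-equivariant vector bundle over $V^\circ$, of total dimension $N+2^m$. The stabilizer of each $v\in V^\circ$ is $\mu_2$, so $G$ acts freely on $X$ wherever $w\ne0$. The map $(v,w)\mapsto(v,\pi(v)w)$ is a dominant equivariant rational map $V\oplus W\dashrightarrow X$. By (A),
$$\operatorname{ed}(G)\le N+2^m-\dim G.$$

In every case the upper bound for $\operatorname{ed}(G)$ equals the lower bound for $\operatorname{ed}_2(G)$. This proves the theorem. ∎

## References

[AP] E. M. Andreev and V. L. Popov, *Stationary subgroups of points of general position in the representation space of a semisimple Lie group*, Funct. Anal. Appl. 5 (1971).

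[B] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.

[BF] G. Berhuy and G. Favi, *Essential dimension: a functorial point of view (after A. Merkurjev)*, Doc. Math. 8 (2003), 279–330.

[BK] S. Baek and Y. Kim, *Essential dimension of reductive groups via generically free representations*, arXiv:2306.14429.

[BRV] P. Brosnan, Z. Reichstein and A. Vistoli, *Essential dimension, spinor groups, and quadratic forms*, Ann. of Math. 171 (2010), 533–544; and *Essential dimension and algebraic stacks*, arXiv:math/0701903.

[C] C. Chevalley, *The Algebraic Theory of Spinors*, Columbia University Press, 1954.

[CM] V. Chernousov and A. Merkurjev, *Essential dimension of spinor and Clifford groups*, Algebra Number Theory 8 (2014), 457–472.

[E] *Essential $p$-dimension of split simple algebraic groups*, preprint, arXiv:2612.07539.

[GG] S. Garibaldi and R. M. Guralnick, *Spinors and essential dimension*, with an appendix by A. Premet, Compos. Math. 153 (2017), 535–556; arXiv:1601.00590.

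[KM] N. Karpenko and A. Merkurjev, *Essential dimension of finite $p$-groups*, Invent. Math. 172 (2008), 491–508.

[L] R. Lötscher, *Application of multihomogeneous covariants to the essential dimension of finite groups*, arXiv:0811.3852.

[M1] A. Merkurjev, *Maximal indexes of Tits algebras*, Doc. Math. 1 (1996), 229–243.

[M2] A. Merkurjev, *Essential dimension*, Contemp. Math. 493 (2009), 299–325.

[MS] E. Miller and B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.

[S] J.-P. Serre, *Local Fields*, Springer, 1979.

[T] B. Totaro, *Essential dimension of the spin groups in characteristic 2*, arXiv:1701.05959.
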